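# Parameterized Model-checking of Dense-Timed Networks with a Controller

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of one controller and arbitrarily many identical timed automata that communicate by rendezvous in dense time. Their parameterized model-checking problem is known to be undecidable for liveness with one clock per process, and for safety with two. We show that undecidability requires unboundedly many clocks to run together for an unboundedly long time.

Suppose that, for some $B$, the number of processes with a running clock never stays above $B$ for more than $B$ time units. We prove that safety and liveness are then decidable and Ackermann-complete, with any number of clocks, with invariants, and under fairness assumptions. Whether a given $B$ has this property is decidable too. If we count only processes whose running clocks have different fractional parts, safety remains decidable in the absence of process invariants. This contains the known results for one clock and for discrete time. Finally, time-bounded model checking against monadic second-order specifications is decidable for all timed networks.

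## 1. Introduction

A timed network consists of a controller and any number of copies of a timed automaton, called processes. The parameterized model-checking problem (PMCP) asks whether a specification holds for every number of processes.

The controller is needed to model a lock, a shared variable or a bus, and it makes the problem hard. In dense time, safety is decidable with one clock per process [AJ03] and undecidable with two [ADM04]. Liveness is undecidable with one clock [AJ03]. Aminof, Rubin, Spegni and Zuleger [ARSZ25] showed that liveness is undecidable with a controller even in discrete time. They obtained decidability for discrete time by removing the controller.

We keep both the controller and dense time, and allow any number of clocks. Call a clock *running* if it may still be tested and has not passed the largest constant of its automaton. The *rank* of a process is the number of distinct fractional parts among its running clocks. A network is *$(k,B)$-bounded* if the number of processes of rank above $k$ never stays above $B$ for more than $B$ time units. This does not limit the number of processes, the length of runs, or the number of clocks running at one moment. We prove the following.

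1. For $(0,B)$-bounded networks, the PMCP for safety and liveness is decidable and Ackermann-complete. Invariants and fairness assumptions on all processes are allowed.
2. For $(1,B)$-bounded networks without process invariants, the PMCP for safety is decidable.
3. In both cases, it is decidable whether a network satisfies the hypothesis for a given $B$.
4. For all timed networks, model checking up to a time horizon is decidable and Ackermann-complete, for specifications in monadic second-order logic with time constraints.

Together with the known negative results, this settles every level $k$.

| $(k,B)$-bounded networks | Safety | Liveness |
|---|---|---|
| $k=0$ | **Ackermann-complete** | **Ackermann-complete** |
| $k=1$, no process invariants | **decidable** | undecidable |
| $k\ge2$ | undecidable | undecidable |

To our knowledge, item 1 is the first decidability result for liveness of timed networks with a controller and rendezvous. Its class contains Fischer's mutual-exclusion protocol (Example 3.2). Item 2 contains the decidability of safety for one clock [AJ03] and for discrete time [ADM04, ARSZ25].

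### 1.1 Techniques

Over a bounded horizon, we list the events of a run by the fractional parts of their times. In this order each process behaves as a finite automaton, however many clocks it has, so processes can be counted. A process must also know whether two of its events have the same fractional part. We enforce this with one zero test.

At level 0, a long run splits into pieces of bounded duration. Between two pieces, all but boundedly many processes are unaffected by time. Joining the pieces needs a second zero test, which is nested around the first. Reachability with nested zero tests is decidable, and we reduce liveness to it.

At level 1, processes carry fractional parts from one piece to the next. We use a well-quasi-order on the configurations between pieces, and use the bounded-horizon procedure to check candidate inductive invariants.

### 1.2 Related Work

German and Sistla [GS92] solved the untimed problem with a controller. Their systems are $(0,0)$-bounded. Without a controller, dense-time safety is decidable for one clock [AACMT18] and for several [AJKS24]. Spalazzi and Spegni [SS20] prove cutoffs, which also cover liveness, for timed networks that communicate by Boolean guards instead of rendezvous.

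Ordering events by fractional part is due to Ouaknine, Rabinovich and Worrell [ORW09], who used it for time-bounded verification of timed automata and metric logics. Counting the local automata that read the classes of a word comes from data automata [BDMSS11]. Björklund and Bojańczyk [BB07] related nested classes to nested zero tests. Abdulla and Mayr [AM11] used reachability with a zero test inside a well-quasi-order argument, for priced Petri nets with one clock per token. Our lower bound links processes into a list using two clocks, as in [ADM04].

## 2. Definitions and Preliminaries

### 2.1 Timed Words and Logic

A *timed word* over a finite alphabet $\Gamma$ is a finite sequence of letters with non-decreasing time stamps in $\mathbb R_{\ge0}$. We write $\tau(x)$ for the time stamp of position $x$.

By *MSO* we mean monadic second-order logic over positions, with the atomic formulas
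$$x\in X,\qquad x<y,\qquad \gamma(x),\qquad \tau(x)\bowtie c,\qquad \tau(y)-\tau(x)\bowtie c,$$
where $\gamma\in\Gamma$, $c\in\mathbb Z$ and ${\bowtie}\in\{<,=,>\}$. It expresses metric temporal logic in the pointwise semantics, as well as acceptance and rejection by timed automata.

### 2.2 Counter Machines

A *counter machine with nested zero tests* has a finite control and counters $c_1,\dots,c_d$ over $\mathbb N$. A transition may increment a counter, decrement a positive counter, leave the counters alone, or test $c_1=\dots=c_j=0$ for some $j$. A computation is *accepting* if it leads from the initial to the final control state, with all counters zero at both ends. We call the units in a counter *tokens*.

**Theorem 2.1.** The existence of an accepting computation is decidable [Rei08] and lies in ACKERMANN [GCL25]. It is Ackermann-hard already without zero tests [CO21, Ler21].

The class ACKERMANN is closed under complement and under primitive recursive reductions [Sch16].

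## 3. Parameterized Systems

### 3.1 Timed Networks

Each *action* $a$ has an arity $m\ge1$ and *ports* $a_1,\dots,a_m$. A *template* has finitely many locations, some of them initial, and finitely many clocks and edges. An edge has a source, a target, a port, a guard, and a set of clocks to reset. Guards are Boolean combinations of constraints $x\bowtie c$ with $c\in\mathbb N$. A location may have an *invariant*, which is a conjunction of upper bounds $x<c$ or $x\le c$.

A *network* is a pair $(P_C,P)$ of templates. Its instance with $n\in\mathbb N$ processes has one copy of $P_C$, the *controller*, and $n$ copies of $P$. We call all of these *participants*. The network is *lazy* if $P$ has no invariants.

A *configuration* gives each participant a location and a real clock valuation that satisfies its invariant. It is *initial* if all locations are initial and all clocks are zero. There are two kinds of steps between configurations.

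- A *delay* increases all clocks by the same amount.
- In a *rendezvous* on $a$, distinct participants take enabled edges with ports $a_1,\dots,a_m$, and the others stay as they are. It takes no time.

A *segment* is a finite sequence of steps. A *run* is a finite or infinite sequence of steps from an initial configuration. Infinite runs are required to be time-divergent. The *moments* of a run or segment are the configurations it passes through, including those inside delays. They are linearly ordered, and each has a time.

### 3.2 Parameterized Model-Checking Problem

We consider two problems.

- The *reachability problem* asks whether some instance has a finite run that ends with the controller in a given location.
- In the *Büchi problem*, some edges of both templates and some locations of $P$ are accepting. It asks whether some instance has an infinite run in which every participant takes accepting edges infinitely often, or is a process that eventually stays in an accepting location. We call such a run *accepting*.

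If all edges and locations of $P$ are accepting, the Büchi condition constrains only the controller.

The PMCP for safety and liveness reduces to the complements of these problems by the usual products. A specification about the controller and a fixed number of processes may be given by a finite or Büchi automaton or in linear temporal logic, as in [ARSZ25]. We move those processes, and an automaton for the violations, into the controller. An $\omega$-regular fairness assumption on the edges of each process is built into $P$.

### 3.3 Bounded Networks

A clock is *active* in a location if some path of the template from that location tests it, in a guard or invariant, before resetting it [DY96]. We write $M$ for the largest constant of the template in question. A clock is *running* if it is active and its value is at most $M$. The *rank* of a process is the number of distinct fractional parts among its running clocks.

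We use two facts repeatedly.

- The rank of a process cannot increase while it takes no edge.
- A process of rank 0 is in a location without an invariant, so it may idle forever.

**Definition 3.1.** Fix $B\in\mathbb N$. A configuration is *$k$-calm* if at most $B$ processes have rank greater than $k$. A *$k$-burst* is a closed interval of moments none of which is $k$-calm. Its *length* is the time between its endpoints. A network is *$(k,B)$-bounded* if no run of any instance has a $k$-burst longer than $B$.

The processes of high rank may change during a burst. The products of Section 3.2 preserve boundedness, because they add no runs and raise no ranks.

**Example 3.2.** In Fischer's protocol, the controller stores whether the lock is free. An idle process that finds it free resets $x$ and moves to *req*, which has invariant $x\le1$. From there it writes: it takes the lock, resets $x$ and moves to *wait*, and the previous writer, if any, returns to idle. A process in *wait* enters the critical section when $x>1$, and frees the lock on leaving it.

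Arbitrarily many processes may be in *req* together. Suppose a first request is made at time $t$. The first write occurs by time $t+1$ and stops further requests, so the last write occurs by time $t+2$. Just over one time unit after the last write, no clock is running, and only then can the critical section be entered. Hence the network is $(0,3)$-bounded.

A network with one clock per process is $(1,0)$-bounded. So is a network whose rendezvous all occur at integer times, which the controller can enforce. This covers discrete time.

### Results

**Theorem 3.3.** Given a network and $B$, it is decidable whether the network is $(0,B)$-bounded. For $(0,B)$-bounded networks, with $B$ part of the input, the reachability and Büchi problems are Ackermann-complete.

**Theorem 3.4.** Given a lazy network and $B$, it is decidable whether the network is $(1,B)$-bounded. For lazy $(1,B)$-bounded networks, the reachability problem is decidable.

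If a bound is only known to exist, one can find it by trying $B=0,1,2,\dots$ in turn.

For the third result, the *word* of a finite run is the timed word of its rendezvous, each letter listing the edges taken, followed by an end marker at the final time. The word of a process consists of its own edges and the end marker.

**Theorem 3.5.** The following problem is Ackermann-complete. Given any network, $T\in\mathbb N$, and MSO sentences $\varphi$ and $\psi$, decide whether $\varphi$ holds on the word of every finite run of duration at most $T$, in every instance, in which the words of all processes satisfy $\psi$.

Sections 4–7 prove the upper bounds, and Section 8 the lower bounds.

## 4. Folding Traces

We first solve a problem that does not mention templates. Let each letter $\gamma\in\Gamma$ have an arity $m(\gamma)\ge1$.

**Definition 4.1.** A *trace* is a timed word over $\Gamma$ in which each position with letter $\gamma$ also carries a tuple of $m(\gamma)$ distinct *names*. The *view* of a name $p$ is the timed word of the positions at which $p$ occurs. Its letter at such a position is $(\gamma,j)$ if $p$ is the $j$-th name.

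A trace is a *model* of $(\Phi,\Psi,D)$ if its time stamps are at most $D\in\mathbb N$, its timed word satisfies the MSO sentence $\Phi$, and the view of every name that occurs satisfies the MSO sentence $\Psi$.

The *slot* of a time $t$ is $2t$ if $t$ is an integer, and $2\lfloor t\rfloor+1$ otherwise. The *fold* of a timed word is the untimed word built as follows.

1. Group the positions into blocks by the fractional part of their time stamps.
2. List the blocks by increasing fractional part, keeping the original order within each block.
3. Annotate each letter with its slot, and end each block with the symbol $\#$.

The next lemma is a form of the translation in [ORW09].

**Lemma 4.2.** Given an MSO sentence $\Phi$ and $D$, one can compute a finite automaton that accepts exactly the folds of the timed words over $[0,D]$ satisfying $\Phi$. Timed words with the same fold satisfy the same sentences.

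*Proof.* A word is a fold exactly when it is a sequence of non-empty blocks ending in $\#$, the slots within each block are non-decreasing and of equal parity, and no block but the first has even slots. This is a regular condition.

Each atomic formula is definable on the fold:

- We have $x<y$ if and only if $x$ has the smaller slot, or the slots are equal and $x$ precedes $y$ in the fold.
- The slot of $x$ determines whether $\tau(x)\bowtie c$.
- The difference $\tau(y)-\tau(x)$ is an integer determined by the two slots, plus a number in $(-1,1)$. The sign of that number is given by the order of the two blocks. This determines whether $\tau(y)-\tau(x)\bowtie c$.

So $\Phi$ translates into an ordinary monadic second-order sentence about the fold. The Büchi–Elgot–Trakhtenbrot theorem gives the automaton. ∎

We now show that the names can be replaced by tokens.

**Theorem 4.3.** Given $(\Phi,\Psi,D)$, one can construct in primitive recursive time a counter machine whose transitions may emit letters of $\Gamma$, with the following properties.

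1. Its counters are divided into *busy* and *idle* counters. Its only zero test checks that all busy counters are zero.
2. The sequences emitted by accepting computations are exactly the letter sequences of the models, listed in folded order.

*Proof.* Let $\mathcal A$ and $\mathcal B$ be the automata of Lemma 4.2 for $\Phi$ and $\Psi$. The key fact is how the two folds are related:

> (∗) The fold of the view of $p$ is obtained from the fold of the trace by keeping the positions at which $p$ occurs, and the symbols $\#$ that end blocks containing such a position.

The machine guesses a fold letter by letter and simulates $\mathcal A$ in its control. It has counters $\mathit{busy}_s$ and $\mathit{idle}_s$ for each state $s$ of $\mathcal B$. A token stands for a name, and it is busy if the name has occurred in the current block.

- To read $\gamma$ with slot $i$, the machine emits $\gamma$ and selects $m(\gamma)$ tokens. Each is removed from some counter, or is a new token in an initial state of $\mathcal B$. After all have been selected, the $j$-th follows a transition of $\mathcal B$ on $(\gamma,j)$ with slot $i$, and is put on the busy counter of its new state.
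- To read $\#$, the machine repeatedly moves a token from $\mathit{busy}_s$ to $\mathit{idle}_{s'}$, where $s\xrightarrow{\#}s'$ in $\mathcal B$. It then tests that all busy counters are zero.
- When $\mathcal A$ is in an accepting state, the machine may stop reading, delete idle tokens that are in accepting states of $\mathcal B$, and enter its final state.

Given a model, we let each token follow an accepting run of $\mathcal B$ on the fold of its view. By (∗), this is an accepting computation.

Conversely, take an accepting computation. The guessed word is the fold of a timed word satisfying $\Phi$. Give each token a name when it is created, and attach to each position the names of the selected tokens. These are distinct, since all are selected before any is put back. By the zero test, a token reads $\#$ exactly at the ends of the blocks in which it moved. By (∗), it therefore reads the fold of its view. Every token is deleted in an accepting state, so every view satisfies $\Psi$. ∎

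Together with Theorem 2.1, this shows that the existence of a model is decidable in ACKERMANN.

## 5. From Runs to Traces

In this section we cut runs into pieces of bounded duration and describe the pieces as traces. Fix a network and $B$, let $k\in\{0,1\}$, and put $H=B+2$.

### 5.1 Cuts

A *$k$-cut* is a configuration in which some processes carry distinct *tags* from $\{1,\dots,B\}$, and every untagged process has rank at most $k$. The controller always has tag 0. Tagged participants are *pinned*, and the others are *free*. Tags do not affect the semantics, and the two ends of a segment are tagged independently.

Every $k$-calm configuration can be tagged to give a $k$-cut. An *initial cut* is an initial configuration with no tagged process. Initial cuts and 0-cuts are 1-cuts.

The *type* of a participant consists of its location, its set of running clocks, and, for each running clock, its integer part and whether it is an integer. There are finitely many types. Two configurations are *equivalent* if a bijection of their participants preserves types and the order, with ties, of the fractional parts of all running clocks. For cuts, the bijection must also preserve tags. This is region equivalence [AD94], and we need the following form of its basic property.

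**Lemma 5.1 (Replay).** Let $c$ and $c'$ be equivalent. Every segment from $c$ has a counterpart from $c'$ with the same rendezvous. Corresponding moments are equivalent, and corresponding time differences compare in the same way with every integer.

*Proof.* Choose an increasing bijection $\theta$ of $\mathbb R$ with $\theta(0)=0$ and $\theta(t+1)=\theta(t)+1$, such that $\theta(-v)=-v'$ whenever a running clock has value $v$ in $c$ and $v'$ in $c'$. Equivalence guarantees that $\theta$ exists. Move every moment from time $t$ to time $\theta(t)$.

The numbers $t-s$ and $\theta(t)-\theta(s)$ compare in the same way with every integer. Clock values and their differences have this form. The exception is a clock that is not running in $c$ and has not yet been reset. In both segments, such a clock is above $M$ or is not tested. ∎

A *$k$-frame* is a segment of duration in $[1,H]$ that leads from a $k$-cut or an initial cut to a $k$-cut. A *tail* is a segment of duration at most $H$ from a $k$-cut or an initial cut.

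**Lemma 5.2 (Cutting).**

1. In a $(k,B)$-bounded network, every infinite run is an infinite sequence of $k$-frames. Every finite run is a sequence of $k$-frames followed by a tail.
2. A network is not $(k,B)$-bounded if and only if some run consists of $k$-frames followed by a tail that contains a $k$-burst longer than $B$.

*Proof.* Cut the run from left to right. Suppose the last cut is at time $t$. If the run ends before $t+H$, the rest is a tail. Otherwise, consider the moments with times in $[t+1,t+H]$. If one of them is $k$-calm, cut there. If none is, they form a burst of length $B+1$. This proves item 1.

For item 2, take a run with a burst longer than $B$, stop it at the end of that burst, and cut it as above. If cutting fails, we have found a tail containing a burst of length $B+1$. Otherwise the original burst lies in the final tail, because it contains no calm moment. The converse is immediate. ∎

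### 5.2 Encoding Segments

We use participants as names. The *snapshot* of a 1-cut at time $s$ consists of the following unary letters, ordered by time.

- A free process has one *head letter*, which records its type. It stands at time $s-f$, where $f$ is the common fractional part of the running clocks, or $f=0$ if there are none.
- A pinned participant has a head letter at time $s$, which records its tag and type. For each running clock $x$ with fractional part $f$, it also has a letter recording the tag and $x$ at time $s-f$.

The snapshot determines the cut up to equivalence. A segment of duration $\delta$ from a 1-cut $c$ is *encoded* by a trace with these parts:

1. The snapshot of $c$ at time 1.
2. For each rendezvous at time $t$, a letter at time $1+t$ that lists its edges and names its participants.
3. For each participant, a unary *summary letter* at time $1+\delta$. It records the participant's first and last type, its tags, and its *status*. The status is 2 if it took an accepting edge, 1 if it took only other edges, and 0 if it took none.
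4. If the segment is required to end in a 1-cut, the snapshot of that cut at time $\delta+2$.

**Lemma 5.3.** Given $D$, one can compute $\Phi$ and $\Psi$ such that the models of $(\Phi,\Psi,D+2)$ are exactly the encodings of segments of duration at most $D$ from 1-cuts. This holds with or without part 4.

*Proof.* The sentence $\Phi$ says that the parts occur in this order and in their time ranges, and that all summary letters have one time stamp in $[1,D+1]$. It also says that each snapshot has exactly one head letter with tag 0, and at most one with each other tag.

The sentence $\Psi$ describes a single participant. It says that the view has the letters prescribed above, and that the times of its first snapshot letters are consistent with the recorded type. The value of a clock $x$ at a later position $y$ is found as follows.

- If an earlier edge of the view resets $x$, the value is $\tau(y)-\tau(z)$, where $z$ is the last such position.
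- Otherwise, if $x$ was running at the start with integer part $i$, the value is $i+\tau(y)-\tau(z)$, where $z$ is the snapshot letter showing its fractional part.
- Otherwise $x$ is treated as exceeding $M$. This is correct because it either exceeds $M$ or is not tested before its next reset.

Hence guards, invariants, types and ranks at positions of the view are all MSO-definable.

The sentence $\Psi$ says that the edges form a path in $P_C$ if the tag is 0, and in $P$ otherwise. It says that all guards hold and that the summary is correct. It checks the invariant of each location when the location is left, and at the summary letter. This suffices because invariants are upper bounds.

For part 4, $\Psi$ says that the head letter records the last type. The letter showing a running clock must stand at the first time after the summary at which that clock would be an integer. The remaining head letters stand one time unit after the summary. For a free process, one letter must serve all its running clocks, which forces rank at most 1.

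Every encoding satisfies these sentences. Conversely, participants interact only through rendezvous letters, which name distinct participants. So the views of a model combine into a segment. ∎

We may add any MSO condition on the trace. In particular, we can require that the segment starts in an initial cut, is a $k$-frame, or ends with the controller in a given location.

*Proof of the upper bound in Theorem 3.5.* Apply Lemma 5.3 with $D=T$, starting from an initial cut and omitting part 4. Add $\neg\varphi$ to $\Phi$, and add $\psi$ to the case of $\Psi$ that describes processes. Both sentences are interpreted on part 2 followed by one summary letter, with times shifted by 1. The models are exactly the encodings of counterexamples. Theorems 4.3 and 2.1 decide whether one exists. ∎

### 5.3 Detecting Bursts

A burst is described by a condition of the form "at every moment there exist processes". This is not directly a condition on single views, so we let the processes declare themselves.

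**Lemma 5.4.** One can compute $\Phi$ and $\Psi$ whose models, after erasing auxiliary marks, are exactly the encodings of the tails that contain a $k$-burst longer than $B$.

*Proof.* In part 2, a process may *switch on* or *switch off*. It does so by an auxiliary unary letter, or by a mark on a rendezvous in which it takes part.

We add to $\Psi$ that the switches of a process alternate, beginning with on and ending with off. We also require that, whenever the process is on just before one of its letters, its rank at that moment exceeds $k$. Since ranks do not increase while a process idles, its rank then exceeds $k$ whenever it is on.

We add to $\Phi$ that at most $2B+2$ processes are on at once. We also require positions $x<y$ with $\tau(y)-\tau(x)>B$ between which more than $B$ processes are always on. Such bounded counting is MSO-definable. Every model now contains a burst longer than $B$.

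Conversely, split such a burst at its rendezvous into delays, possibly of length zero. For each delay, choose $B+1$ processes whose rank exceeds $k$ at its end, and hence throughout it. Switch the first set on at the start of the burst, and the last set off at its end. At a rendezvous between delays with chosen sets $A$ and $A'$, proceed as follows.

- Members of $A'\setminus A$ switch on in the rendezvous if they take part in it, and just before it otherwise.
- Members of $A\setminus A'$ switch off in the rendezvous if they take part in it, and just after it otherwise.

A rendezvous does not change the rank of a process outside it, so all requirements hold. ∎

Call a tail *bad* if it ends in the target location, when we solve reachability, or if it contains a $k$-burst longer than $B$, when we test boundedness. By Lemma 5.2, both tasks reduce to one question:

> $(Q_k)$ Is there a run that consists of $k$-frames followed by a bad tail?

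## 6. Solving PMCP at Level 0

A *core* is an equivalence class of 0-cuts without free processes. There are finitely many cores. The core of a 0-cut is obtained by deleting its free processes. The *place* of a participant is its tag if it is pinned, and its location if it is free. Free processes have no running clocks, so the core and the places determine a 0-cut up to equivalence.For cores $r$ and $r'$, let $\mathcal M_{r,r'}$ be the machine of Theorem 4.3 for the 0-frames from 0-cuts with core $r$ to 0-cuts with core $r'$. Let $\mathcal M_{\mathrm{init},r'}$ be the machine for the 0-frames from initial cuts to 0-cuts with core $r'$. The conditions on cores are first-order conditions on the snapshots.

We call the counters of all these machines the *workspace*. We order the counters with the busy ones first, then the rest of the workspace, then all others. The tests "all busy counters are zero" and "the workspace is zero" are then nested.

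### 6.1 Simulating Frames

Our machine stores the current core $r$ in its control. It has two further counters $\mathit{pool}_p$ and $\mathit{out}_p$ for each place $p$. Their tokens stand for the participants.

The machine *starts* by running some $\mathcal M_{\mathrm{init},r}$ to its final state. For each summary letter with last place $p'$, it puts a token on $\mathit{out}_{p'}$. It then tests that the workspace is zero. After that it performs *rounds*:

1. Move any number of tokens from out-counters to the corresponding pool-counters.
2. Choose $r'$ and run $\mathcal M_{r,r'}$ to its final state. For each summary letter with first place $p$ and last place $p'$, move a token from $\mathit{pool}_p$ to $\mathit{out}_{p'}$.
3. Test that the workspace is zero, and set $r:=r'$.

Each 0-frame between 0-cuts can be simulated by a round that uses all tokens. The next lemma gives the converse.

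**Lemma 6.1.** Suppose a round starts with core $r$, and let $c$ be any 0-cut with core $r$ whose participants have the places of the tokens. Then there is a 0-frame from $c$ to a 0-cut described by the core and the tokens after the round. Each used token has the status given by its summary letter, and each unused token has status 0.

*Proof.* The workspace is zero before and after the round. So $\mathcal M_{r,r'}$ has performed an accepting computation, which describes a frame.

A used token stays on an out-counter for the rest of the round, so distinct summary letters use distinct tokens. The used tokens include all pinned participants, because the frame has core $r$. Deleting the unused processes from $c$ therefore gives a cut equivalent to the source of the frame. Replay the frame from this cut by Lemma 5.1.

The unused processes have rank 0. They can idle throughout the frame, and they keep their location and rank. ∎

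### 6.2 Reachability and Boundedness

To decide $(Q_0)$, we add to the workspace the machines for bad tails, one for each core and one for initial cuts.

After the start and any number of rounds, our machine may move tokens to the pool and run the machine for bad tails from the current core. It removes a token from $\mathit{pool}_p$ for each summary letter with first place $p$. It then deletes the remaining pool and out tokens and stops. Alternatively, it runs only the machine for bad tails from initial cuts.

The proof of Lemma 6.1 also applies to the tail. Idle processes of rank 0 affect neither the controller nor a burst. Hence there is an accepting computation exactly when the answer to $(Q_0)$ is yes.

### 6.3 Liveness

For the Büchi problem, the machine guesses a cycle. Each token remembers where it began the cycle and what it has done since.

After the start and some rounds, the machine makes one *switch*. It stores $r_0:=r$ and replaces any number of pool or out tokens of place $p$ by tokens on a new counter $\mathit{out}_{(p,p,0)}$.

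Later rounds use only counters indexed by triples. A summary letter with places $p,p'$ and status $s'$ moves a token from $\mathit{pool}_{(p_0,p,s)}$ to $\mathit{out}_{(p_0,p',\max(s,s'))}$.

When $r=r_0$, the machine may end the rounds, delete tokens of the following two kinds, and stop:

- tokens with index $(p,p,2)$;
- tokens with index $(p,p,0)$, where $p$ is the place of a process in an accepting location. If $p$ is a tag, the location is read from $r_0$.

**Lemma 6.2.** For a $(0,B)$-bounded network, this machine has an accepting computation if and only if some instance has an accepting run.

*Proof.* Take an accepting run. By Lemma 5.2, it is an infinite sequence of 0-frames. It has finitely many participants, so infinitely many of its 0-cuts have the same core and the same place for each participant. Choose two of these, late enough and far enough apart, so that:

- every participant that takes accepting edges infinitely often takes one between them;
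- every other participant does not move between them and is in an accepting location.

Simulate the run up to the second cut, switching at the first. All tokens can then be deleted.

Conversely, take an accepting computation. Every token was replaced at the switch, since otherwise it could not be deleted. By Lemma 6.1, there is a finite run to a 0-cut described by the machine at the switch, and the later rounds can be realized from any such cut.

These rounds restore the core and the place of every individual token. So they can be realized again and again. In each repetition, every participant takes an accepting edge, or is a process that stays in an accepting location. In particular, the controller takes an accepting edge, so each repetition contains a frame and lasts at least one time unit. The resulting run is time-divergent and accepting. ∎

*Proof of the upper bounds in Theorem 3.3.* The machines of Sections 6.2 and 6.3 have nested zero tests and are constructed in primitive recursive time. Apply Theorem 2.1. ∎

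## 7. Solving PMCP at Level 1

We now decide $(Q_1)$ for lazy networks. For 1-cuts $c$ and $c'$, write $c\preceq c'$ if deleting some free processes from $c'$ gives a cut equivalent to $c$.

**Lemma 7.1.** The relation $\preceq$ is a well-quasi-order.

*Proof.* Represent a cut by three components:

1. The tags and types of its pinned participants.
2. The multiset of types of the free processes whose running clocks, if any, are integers.
3. A word with one multiset for each non-zero fractional part of a running clock, in increasing order. The multiset contains the types of the free processes with this fractional part, and the pairs (tag, clock) of the pinned participants' running clocks with this fractional part.

Order the first component by equality, the second by inclusion, and the third by subword embedding over inclusion. By the lemmas of Dickson and Higman, the product is a well-quasi-order. If two representations are related in this order, then the cuts are related by $\preceq$. ∎

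Let $U^*$ be the set of 1-cuts from which there is a sequence of 1-frames followed by a bad tail.

**Lemma 7.2.** The set $U^*$ is upward closed.

*Proof.* Let $c\preceq c'$ with $c\in U^*$. Replay the frames and the tail on the corresponding participants of $c'$, and let the additional processes idle. They cannot block a delay, because the network is lazy. Their rank stays at most 1, so they can remain free at every cut. By Lemma 5.1, the durations stay in their ranges and a long burst stays long. Additional processes cannot destroy a burst. ∎

*Proof of Theorem 3.4.* We run two semi-decision procedures in parallel.

The first enumerates finite runs with rational times, together with ways of cutting them, and looks for a positive answer to $(Q_1)$. This is complete, because a map $\theta$ as in Lemma 5.1 can make finitely many times rational.

The second enumerates finite sets $\mathcal F$ of 1-cuts with rational clock values. Let $U$ be the upward closure of $\mathcal F$. The procedure checks that:

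1. no initial cut belongs to $U$;
2. no bad tail starts in a 1-cut outside $U$;
3. no 1-frame leads from a 1-cut outside $U$ to a cut in $U$.

If all three conditions hold, induction on the frames shows that the answer to $(Q_1)$ is no. Conversely, if the answer is no, then $U^*$ satisfies all three. By Lemmas 7.1 and 7.2, it is the upward closure of some $\mathcal F$ in the enumeration.

It remains to decide the conditions. Condition 1 fails exactly when a member of $\mathcal F$ is equivalent to an initial cut.

Membership in $U$ is a first-order property of a snapshot. For some $c\in\mathcal F$, the snapshot must have the same tags as $c$ and contain distinct positions carrying the letters of the snapshot of $c$. Their time stamps must be in the same order, with ties.

So a violation of condition 2 or 3 is a model of sentences obtained from Lemmas 5.3 and 5.4. Theorems 4.3 and 2.1 decide whether such a model exists. ∎

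## 8. Lower Bounds

The zero tests in our algorithms suggest that even safety is as hard as exact reachability in counter machines. The next proposition confirms this and completes the proofs of Theorems 3.3 and 3.5.

**Proposition 8.1.** The reachability and Büchi problems are Ackermann-hard for lazy $(0,3)$-bounded networks with two clocks per process. Reachability is hard already within two time units.

*Proof.* Take a counter machine without zero tests. The controller simulates it using one fresh process for each increment, and then checks that every increment was matched by a decrement.

Processes have clocks $x$ and $y$. A used process stores a *value*, which is a counter name or *spent*. It is *open*, *closed* or *last*, and it may be *current*. Every rendezvous involves the controller. The simulation phase has these actions:

- **Begin.** A fresh process resets $x$ and becomes spent, open and current.
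- **Increment $c$.** The open process, with guard $x>0$, resets $y$ and becomes closed. A fresh process resets $x$, takes value $c$, and becomes open.
- **Decrement $c$.** A process with value $c$ becomes spent.
- **End.** In the final state of the machine, the open process becomes last, and the controller starts the checking phase.

The checking phase has two actions:

- **Next.** The current process, which must be closed and have $y=1$, ceases to be current. A spent process with $x=1$ becomes current.
- **Finish.** If the current process is last, the controller moves to the target location.

Let $p_0,\dots,p_m$ be the used processes, in the order in which they were opened, at times $t_0,\dots,t_m$. The guard $x>0$ gives $t_0<\dots<t_m$. Process $p_i$ resets $x$ at time $t_i$ and, for $i<m$, resets $y$ at time $t_{i+1}$.

If $p_i$ is current, Next can occur only at time $t_{i+1}+1$, and it can select only $p_{i+1}$. So reaching the target implies that every $p_i$ is spent. The simulated computation therefore ends with all counters zero.

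Conversely, an accepting computation can be simulated within less than one time unit and checked before time 2.

Finally, give the controller a clock that is never reset, and allow these actions only up to time 2. After time 3 no process has a running clock, so the network is $(0,3)$-bounded. For the Büchi problem, add an accepting unary self-loop at the target, and make all edges and locations of $P$ accepting. ∎

The remaining entries of the table are known. Networks with two clocks per process are $(2,0)$-bounded, and their reachability problem is undecidable [ADM04]. For level 1, see [AJ03, ARSZ25]. We include the standard lossy-counter argument [May03] to show that it applies to time-divergent runs, and that laziness is needed in Theorem 3.4.

**Proposition 8.2.** For networks with one clock per process, the Büchi problem is undecidable even if they are lazy. The reachability problem is undecidable if process invariants are allowed.

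*Proof.* Take a deterministic two-counter machine that empties its counters, and tests them for zero, before halting. The controller simulates one instruction at each integer time. When the machine halts, the controller takes an accepting edge and restarts it.

A unit of counter $c$ is a process in location $c$. An increment recruits a fresh process and resets its clock $x$. A decrement requires $x=0$ and makes the process fresh again. Before each instruction, the controller lets processes with $x=1$ reset $x$. If it guesses that $c$ is zero, it denies this to the processes in location $c$. A process that misses a reset can never move again.

There are finitely many processes, so eventually none is lost. From some restart on, the simulation is then faithful. Hence an accepting run exists only if the machine halts. Conversely, a halting computation can be repeated forever with enough processes.

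If the counter locations have the invariant $x\le1$, a missed reset blocks time. Then the controller can execute the halting instruction exactly when the machine halts. ∎

## 9. Conclusion

Timed networks with a controller can be verified in dense time, with any number of clocks, as long as many clocks do not keep running for long. Under this hypothesis, safety and liveness are Ackermann-complete, and the hypothesis can be checked for each bound. Allowing every process to retain one fractional part preserves the decidability of safety in lazy networks, but not of liveness. Allowing two loses both.

We have not determined the complexity of the procedure at level 1. Our liveness result concerns time-divergent runs, and we have not treated Zeno runs. It would also be useful to find syntactic conditions that imply boundedness and admit elementary algorithms.
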